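\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\im}{\operatorname{im}}

\title{Kikuchi-zeta formula and stable saddle points\\ of generalized belief propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bethe-zeta formula expresses the Hessian determinant of the Bethe free energy through a graph zeta function. We extend it to the Kikuchi free energy of an arbitrary region graph. The exponential families need not be closed under marginalization, so expectation propagation is included.

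We then decide a question raised together with the original formula: is every locally stable fixed point of generalized belief propagation a local minimum of the Kikuchi free energy? For the parent-to-child algorithm the answer is no. We show that the Morse index of a nondegenerate stable fixed point is always even, and that it is zero if the region graph is graded and diamond-free. Neither hypothesis can be dropped, and every positive even index occurs for Ising models with clusters of at most three spins. The same construction gives stable saddle points of ordinary loopy belief propagation with a sequential update.
\end{abstract}

\section{Introduction}

\subsection{Background and past research}
Loopy Belief Propagation (LBP) approximates the marginals of a graphical model by passing messages on a factor graph. Yedidia, Freeman and Weiss \cite{YFW1,YFW2} identified its fixed points with the stationary points of the Bethe free energy. They also introduced Generalized Belief Propagation (GBP), which passes messages on a \emph{region graph} and stands in the same relation to the Kikuchi free energy \cite{Kik}.

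A stationary point may be a saddle point, so one wants to know which of them can attract the algorithm. Heskes \cite{Hes} showed that stable fixed points of LBP are local minima. Corresponding results are known for expectation propagation \cite{HZ} and for Gaussian models \cite{CH,WF2}.

The Bethe-zeta formula of Watanabe \cite[Theorem 4.1]{W} explains this by an identity; see also Watanabe and Fukumizu \cite{WF1,WF2}. For a factor graph $H$ with marginally closed exponential families, it reads
\begin{equation}\label{eq:BZ}
 \zeta_H(\boldsymbol u)^{-1}=\det(\nabla^2F)\prod_{\alpha}\det\Var_{b_\alpha}[\phi_\alpha]\prod_i\det\Var_{b_i}[\phi_i]^{1-d_i}.
\end{equation}
Here $F$ is the Bethe free energy and $\boldsymbol u$ consists of regression matrices of the pseudomarginals. At a fixed point the left side is $\det(I-T')$, where $T'$ is the linearized update. Section 8.2.1 of \cite{W} asks for extensions of Eq.~\eqref{eq:BZ} to GBP and to expectation propagation. It also asks for a proof or disproof of the following statement.
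\begin{quote}
(S) Every locally stable fixed point of GBP is a local minimum of the Kikuchi free energy.
\end{quote}

The closest work on GBP that we know is by Peltre \cite{Pel}. He wrote the algorithm in terms of a boundary operator and M\"obius inversion, and described by polynomial equations the beliefs at which its linearization degenerates. We use this operator description. What is added here is an identity between the determinants, including their signs, and the answer to (S).

\subsection{Overview of this paper}
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:zeta} defines the zeta function of a region graph. Unlike the case of a factor graph, this function has a forced pole at $1$, caused by redundant messages. In Section~\ref{sec:formula} we prove that its leading coefficient at $1$ is the reciprocal of the Hessian determinant, up to an explicit positive factor (Theorem~\ref{thm:KZ}). Section~\ref{sec:pd} relates the Morse index to the real poles (Theorem~\ref{thm:index}). Section~\ref{sec:stab} derives the cases in which (S) is true and then disproves it in general (Theorem~\ref{thm:saddle}).

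\section{Preliminaries}\label{sec:prelim}

\subsection{Region graphs and the Kikuchi free energy}
A \emph{region graph} $\cR=(R,\vec E)$ is a finite directed acyclic graph without multiple edges. Its vertices are \emph{regions}, and an \emph{arrow} $p\to s$ goes from a parent $p$ to a child $s$. We write $s\le p$ if there is a directed path, possibly of length zero, from $p$ to $s$. The number of parents of $r$ is $d_r$. The \emph{counting numbers} $c_r$ are determined by $\sum_{p\ge r}c_p=1$ for all $r\in R$.

\begin{defn}
A region graph is \emph{graded} if some function $\hgt:R\to\mathbb Z$ satisfies $\hgt(p)=\hgt(s)+1$ for every arrow $p\to s$. It is \emph{diamond-free} if there is at most one directed path between any two regions. It has $n$ \emph{layers} if its longest directed path contains $n$ regions.
\end{defn}
A region graph with two layers, such as a factor graph, is graded and diamond-free.

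Following \cite{W,WMT}, each region $r$ carries an exponential family with sufficient statistic $\phi_r=(\phi_a)_{a\in A_r}$, where $A_r$ is finite and $A_s\subset A_p$ for every arrow $p\to s$. We assume that the covariance matrix $\Var_r$ of $\phi_r$ is positive definite throughout the open set of natural parameters. The map $\Lambda_r$ from natural to expectation parameters is then a diffeomorphism onto an open set $Y_r$, with derivative $\Var_r$. The Legendre transform $\varphi_r$ of the log partition function satisfies $\nabla\varphi_r=\Lambda_r^{-1}$ and $\nabla^2\varphi_r=\Var_r^{-1}$. We do not assume that the marginals of a parent's family lie in the child's family.

Put $A=\bigcup_rA_r$. For $a\in A$, let $\cR_a$ be the subgraph induced by the regions with $a\in A_r$. We take every $\cR_a$ to be connected. This loses nothing, because no consistency constraint links two components of $\cR_a$, and the copies of $\phi_a$ on them may be given different names. Vectors and matrices indexed by a subset of $A$ are extended by zero when needed.

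For $\eta\in\R^A$ write $\eta_r=\eta|_{A_r}$. The set of \emph{pseudomarginals} is
\[
 L=\{\eta\in\R^A:\ \eta_r\in Y_r\text{ for all }r\},
\]
and $b_r$ is the distribution with expectation parameter $\eta_r$. A model is given by vectors $\bar\theta_r\in\R^{A_r}$, the natural parameters of the product of the factors in $r$. Its \emph{Kikuchi free energy} is
\[
 F(\eta)=\sum_{r\in R}c_r\bigl(\varphi_r(\eta_r)-\langle\bar\theta_r,\eta_r\rangle\bigr),\qquad \eta\in L .
\]
The \emph{Morse index} $\ind\nabla^2F$ is the number of negative eigenvalues of the Hessian.

Our examples use the \emph{cluster variation method} for spins $x_i=\pm1$. Given maximal clusters of spins, the regions are the clusters and all their nonempty intersections, and the arrows are the covering relations of inclusion. The statistics of $r$ are the monomials $\prod_{i\in S}x_i$ with $\emptyset\ne S\subset r$. Each $\cR_a$ has a smallest region, so it is connected and
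\begin{equation}\label{eq:count}
 \sum_{r\in\cR_a}c_r=1 .
\end{equation}

\subsection{GBP as a dynamical system}
An arrow $p\to s$ \emph{enters} $r$ if $s\le r$ and $p\not\le r$. Each arrow carries a message with natural parameter $\mu_{p\to s}\in\R^{A_s}$. The beliefs and the parallel update are
\begin{equation}\label{eq:GBP}
 \theta_r=\bar\theta_r+\sum_{e\text{ enters }r}\mu_e,\qquad
 T(\mu)_{p\to s}=\mu_{p\to s}+\Lambda_s^{-1}\bigl(\Lambda_p(\theta_p)|_{A_s}\bigr)-\theta_s .
\end{equation}
For discrete variables this is the parent-to-child rule $m_{p\to s}\leftarrow m_{p\to s}\sum_{x_{p\smallsetminus s}}b_p/b_s$ of \cite{YFW1,YFW2}. On a factor graph it is LBP, or expectation propagation if the families are not marginally closed. In this paper GBP means Eq.~\eqref{eq:GBP}; two variants are treated in Remarks~\ref{rem:fresh} and \ref{rem:HAK}.

Let $C_0=\bigoplus_r\R^{A_r}$ and $C_1=\bigoplus_{p\to s}\R^{A_s}$. We define $\partial:C_1\to C_0$, $\cZ:C_0\to C_0$ and $J:\R^A\to C_0$ by
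\[
 (\partial\mu)_r=\sum_{p\to r}\mu_{p\to r}-\sum_{r\to s}\mu_{r\to s},\qquad
 (\cZ h)_r=\sum_{s\le r}h_s,\qquad (J\eta)_r=\eta_r .
\]
The operator $\cZ$ is unitriangular, and $\partial$ is the direct sum of the incidence matrices of the graphs $\cR_a$. Hence $g:=\dim\ker\partial$ is the sum of their nullities, and $\ker J^T=\im\partial$. Directly from the definitions,
\begin{equation}\label{eq:ids}
 (\cZ\partial\mu)_r=\sum_{e\text{ enters }r}\mu_e,\qquad
 J^T\cZ^{-1}h=\sum_r c_rh_r .
\end{equation}
The second identity is equivalent to $\sum_rc_r\sum_{s\le r}h_s=\sum_sh_s$.

The messages are fixed exactly when the beliefs are consistent, that is, come from a point of $L$. Moreover $\nabla F=J^T\cZ^{-1}(\theta-\bar\theta)$, where $\theta_r=\Lambda_r^{-1}(\eta_r)$. This vanishes exactly when $\theta-\bar\theta\in\im\cZ\partial$, which recovers the correspondence between fixed points and stationary points.

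Adding an element of $\ker\partial$ to the messages does not change the beliefs. Thus the damped update $T_\epsilon=(1-\epsilon)T+\epsilon I$, where $0\le\epsilon<1$, induces a map on $C_1/\ker\partial$. A fixed point is \emph{locally stable with damping $\epsilon$} if it is asymptotically stable for this induced map. It is sufficient that the linearization have spectral radius less than $1$, and necessary that it have spectral radius at most $1$.

\section{Zeta function of a region graph}\label{sec:zeta}
Fix $\eta\in L$. For distinct arrows $e=(p\to s)$ and $e'=(p'\to s')$, write $e'\rightharpoonup e$ if $e'$ enters $p$ or $s$. We give this pair the matrix weight
\begin{equation}\label{eq:u}
 u_{e'\rightharpoonup e}=\mathbf 1[e'\text{ enters }p]\;\Var_s^{-1}\Cov_{b_p}[\phi_s,\phi_{s'}]-\mathbf 1[e'\text{ enters }s]\;\iota ,
\end{equation}
where $\iota:\R^{A_{s'}}\to\R^{A_s}$ is the inclusion. If $b_s$ is the marginal of $b_p$, the weight vanishes whenever $e'$ enters both regions.

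A \emph{closed geodesic} is a sequence $e_1\rightharpoonup\dots\rightharpoonup e_n\rightharpoonup e_1$. A \emph{prime cycle} is a closed geodesic that is not a repetition of a shorter one, taken up to rotation.

\begin{defn}
For small $w\in\mathbb C$, the zeta function of $\cR$ at $\eta$ is
\[
 \zeta_\cR(w)=\prod_{\mathfrak p=(e_1,\dots,e_n)}\det\bigl(I-w^n\,u_{e_n\rightharpoonup e_1}\cdots u_{e_1\rightharpoonup e_2}\bigr)^{-1},
\]
where the product runs over the prime cycles.
\end{defn}

Let $\cM$ be the operator on $C_1$ whose $(e,e')$ block is $u_{e'\rightharpoonup e}$ if $e'\rightharpoonup e$, and zero otherwise. Put $V_0=\bigoplus_r\Var_r$ and $V_1=\bigoplus_{p\to s}\Var_s$.

\begin{prop}\label{prop:M}
We have $\zeta_\cR(w)^{-1}=\det(I-w\cM)$ and
\begin{equation}\label{eq:factor}
 I-\cM=V_1^{-1}\partial^TV_0\,\cZ\,\partial .
\end{equation}
At a fixed point with beliefs $\eta$, the derivative of $T$ is $\cM$.
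\end{prop}
\begin{proof}
The first assertion is Amitsur's identity \cite{Ami}. It follows by expanding $-\log\det(I-w\cM)=\sum_nw^n\operatorname{tr}(\cM^n)/n$ and grouping the closed geodesics by their prime cycles.

Put $\dot\theta=\cZ\partial\mu$. Applied to $\mu$, the right side of Eq.~\eqref{eq:factor} has $(p\to s)$ component
\[
 \dot\theta_s-\Var_s^{-1}(\Var_p\dot\theta_p)|_{A_s}.
\]
By Eqs.~\eqref{eq:ids} and \eqref{eq:u} this is the same component of $\mu-\cM\mu$; note that $p\to s$ enters $s$ but not $p$. Differentiating Eq.~\eqref{eq:GBP} at a fixed point gives the same expression for $I-T'$.
\end{proof}

By Eq.~\eqref{eq:factor}, $\cM$ is the identity on $\ker\partial$. Let $\hat\cM$ be the operator it induces on $C_1/\ker\partial$. Then
\begin{equation}\label{eq:pole}
 \zeta_\cR(w)^{-1}=(1-w)^g\det(I-w\hat\cM).
\end{equation}

\section{Kikuchi-zeta formula}\label{sec:formula}
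Choose a spanning tree of each $\cR_a$. The corresponding fundamental cycles, regarded as vectors in $C_1$, form a basis of $\ker\partial$. Let $\Gamma$ be the matrix with these $g$ columns, and put
\[
 \tau=\det(\Gamma^TV_1\Gamma)>0 ,
\]
with $\tau=1$ if $g=0$. The value does not depend on the trees, since all these bases generate the same integer lattice.

\begin{thm}[Kikuchi-zeta formula]\label{thm:KZ}
For every region graph and every $\eta\in L$,
\[
 \lim_{w\to1}\frac{\zeta_\cR(w)^{-1}}{(1-w)^g}=\det(I-\hat\cM)
 =\tau\,\det(\nabla^2F)\prod_{r\in R}\det(\Var_r)^{1-d_r}.
\]
\end{thm}

The proof applies the following form of Jacobi's identity twice, once on regions and once on arrows.

\begin{lem}\label{lem:jacobi}
Let $S$ be invertible, and let $X=[X_1,X_2]$ be a square matrix of the same size with $\det X=\pm1$. If $X_1^TY=0$ and $X_2^TY=I$, then
\[
 \det(X_1^TSX_1)=\det S\,\det(Y^TS^{-1}Y).
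\]
\end{lem}
\begin{proof}
The matrix $W=X^TSX$ has determinant $\det S$ and upper left block $X_1^TSX_1$. Since $Y$ is the last block column of $(X^T)^{-1}$, the lower right block of $W^{-1}$ is $Y^TS^{-1}Y$. Now use $\det W_{11}=\det W\det(W^{-1})_{22}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KZ}]
The first equality follows from Eq.~\eqref{eq:pole}. Order the coordinates of $C_1$ with the tree edges first, and let $\partial_0$ consist of the corresponding columns of $\partial$. For some matrix $\Phi$ we then have
\[
 \partial=\partial_0P,\qquad P=[\,I,\ \Phi\,],\qquad \Gamma=\begin{bmatrix}-\Phi\\ I\end{bmatrix}.
\]
The surjection $P$ identifies $C_1/\ker\partial$ with the space of tree coordinates. In these coordinates Eq.~\eqref{eq:factor} becomes
\begin{equation}\label{eq:two}
 I-\hat\cM=(PV_1^{-1}P^T)\,(\partial_0^TV_0\cZ\partial_0).
\end{equation}

For the first factor, apply Lemma~\ref{lem:jacobi} with $S=V_1^{-1}$, $X_1=P^T$, $X_2=[0,I]^T$ and $Y=\Gamma$. This gives
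\[
 \det(PV_1^{-1}P^T)=\frac{\tau}{\det V_1}=\tau\prod_r\det(\Var_r)^{-d_r}.
\]

For the second factor, choose a root in each $\cR_a$, and let the columns of $X_2$ be the indicator vectors of these roots in $C_0$. Removing leaves one at a time shows that $\det[\partial_0,X_2]=\pm1$. Also $\partial_0^TJ=0$ and $X_2^TJ=I$. Since $\det\cZ=1$, Lemma~\ref{lem:jacobi} gives
\[
 \det(\partial_0^TV_0\cZ\partial_0)=\det V_0\,\det(J^T\cZ^{-1}V_0^{-1}J).
\]
Finally, Eq.~\eqref{eq:ids} yields
\begin{equation}\label{eq:hess}
 J^T\cZ^{-1}V_0^{-1}J=\sum_rc_r\Var_r^{-1}=\nabla^2F .
\end{equation}
Multiplying the two determinants proves the formula.
\end{proof}

\subsection{Special cases}
For a factor graph, every $\cR_a$ is a star or a single region, so $g=0$. A factor has no parent, and a vertex $i$ has $d_i$ parents. If the families are marginally closed, the only nonzero weights are $\Var_i^{-1}\Cov_{b_\alpha}[\phi_i,\phi_j]$ from $\beta\to j$ to $\alpha\to i$, where $j\in\alpha$, $j\ne i$ and $\beta\ne\alpha$. Theorem~\ref{thm:KZ} is then Eq.~\eqref{eq:BZ}.

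For expectation propagation the right side is unchanged. The zeta function acquires the further weights $\Var_i^{-1}\Var_{b_\alpha}[\phi_i]-I$ from $\beta\to i$ to $\alpha\to i$. They measure the mismatch of variances that was noted in \cite{W} as the obstacle to this extension.

If $V_1=I$, then $\tau$ is the product of the numbers of spanning trees of the graphs $\cR_a$. In this respect the formula resembles Hashimoto's evaluation of the Ihara zeta function at $1$ \cite{Has}.

\begin{rem}\label{rem:fresh}
In \cite{YFW1} it is suggested to use already updated values for the messages in the denominator of the rule for $e=(p\to s)$. These belong to the arrows $e'=(p'\to s')\ne e$ that enter $s$ but not $p$. Let $\cD$ have the block $\iota$ at each such position $(e,e')$. It is nilpotent, because $p'\le p$ and $s'\le s$. The linearization $\cM'$ of this variant satisfies $I-\cM'=(I+\cD)^{-1}(I-\cM)$. The proof above therefore gives the same formula for $\det(I-w\cM')$, with $V_1(I+\cD)$ in place of $V_1$ in $\tau$.

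Such an arrow $e'$ gives two different directed paths from $p$ to $s'$. Hence the two algorithms coincide on a diamond-free region graph.
\end{rem}

\section{Application to positive definiteness conditions}\label{sec:pd}
Let $\nu$ be the number of real eigenvalues of $\cM$ greater than $1$, counted with algebraic multiplicity. Equivalently, $\nu$ is the number of poles of $\zeta_\cR$ in the interval $(0,1)$.

\begin{thm}\label{thm:index}
Let $\eta\in L$.
\begin{enumerate}
\item For every region graph, if $\nabla^2F$ is nonsingular, then $\ind\nabla^2F\equiv\nu\pmod 2$.
\item If the region graph is graded and diamond-free, then $\ind\nabla^2F\le\nu$. In particular, $\nabla^2F$ is positive definite when $\hat\cM$ has no eigenvalue in $[1,\infty)$.
\end{enumerate}
\end{thm}

The second statement extends \cite[Theorem 4.2]{W} and its version in \cite{WF2}, which concern factor graphs. Counting sign changes along a family of symmetric matrices is familiar for the Bethe Hessian of a graph; see \cite{SKZ} and \cite[Lemma 5.4]{MRW}.

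\begin{proof}
1. By Theorem~\ref{thm:KZ}, $\det(I-\hat\cM)$ is nonzero and has the sign of $\det\nabla^2F$. Conjugate pairs of nonreal eigenvalues contribute positive factors to $\det(I-\hat\cM)$, so this sign is $(-1)^\nu$.

2. For $z>1$, put
\[
 N(z)=\partial V_1^{-1}\partial^T+(z-1)\cZ^{-1}V_0^{-1},\qquad X=V_1^{-1}\partial^TV_0\cZ .
\]
Then $N(z)V_0\cZ=\partial X+(z-1)I$, while $zI-\cM=X\partial+(z-1)I$. Since $z\neq1$, it follows that
\[
 \dim\ker N(z)=\dim\ker(zI-\cM).
\]

Define $(\cA h)_p=\sum_{p\to s}h_s$. Directed paths are unique, so $\cZ=\sum_{n\geq0}\cA^n=(I-\cA)^{-1}$. Eq.~\eqref{eq:hess} then gives $\nabla^2F=\sum_r(1-d_r)\Var_r^{-1}$. The off-diagonal blocks of $N(z)$ come from the arrows $p\to s$. They are $-z\Var_s^{-1}$ at $(p,s)$ and $-\Var_s^{-1}$ at $(s,p)$.

Conjugation by $\operatorname{diag}(z^{-\hgt(r)/2})$ turns both blocks into $-\sqrt z\,\Var_s^{-1}$. So $N(z)$ is similar to a symmetric matrix $S(z)$, whose quadratic form is
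\[
 \xi^TS(z)\xi=(z-1)\sum_r\|\xi_r\|_r^2+\sum_{p\to s}\Bigl(\|\xi_p\|_s^2-2\sqrt z\,\langle\xi_p,\xi_s\rangle_s+\|\xi_s\|_s^2\Bigr).
\]
Here $\langle\cdot,\cdot\rangle_s$ is the inner product given by $\Var_s^{-1}$, applied after restriction to $A_s$.

As $z\to\infty$, $S(z)/z$ tends to the positive definite matrix $V_0^{-1}$. On the other hand, for $y\in\R^A$,
\[
 \frac{(Jy)^TS(z)Jy}{z-1}=\sum_r\Bigl(1-\frac{2d_r}{1+\sqrt z}\Bigr)\|y\|_r^2\ \longrightarrow\ y^T(\nabla^2F)y\qquad(z\searrow1).
\]
Thus $S(z)$ has at least $\ind\nabla^2F$ negative eigenvalues for $z$ slightly greater than $1$, and none for large $z$. This number changes only when $z$ crosses an eigenvalue of $\cM$, and by at most $\dim\ker S(z)$. Hence $\ind\nabla^2F\le\nu$. The last assertion follows because Theorem~\ref{thm:KZ} excludes a singular Hessian.
\end{proof}

\section{Stability of GBP}\label{sec:stab}
A real eigenvalue $z>1$ of $\hat\cM$ gives the eigenvalue $\epsilon+(1-\epsilon)z>1$ of the damped update. So $\nu=0$ at a locally stable fixed point, and Theorem~\ref{thm:index} has the following consequence.

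\begin{cor}\label{cor:stable}
Suppose that a fixed point of GBP is locally stable with some damping, and that $\nabla^2F$ is nonsingular there. Then its Morse index is even. If the region graph is graded and diamond-free, it is a strict local minimum of $F$.
\end{cor}

The next theorem shows that no stronger restriction on the index holds in general, and that both hypotheses on the region graph are needed.

\begin{thm}[Stable saddle points]\label{thm:saddle}
Let $m\ge1$ and $\rho,\epsilon\in(0,1)$. In each of the following cases there is an Ising model without external fields, and a fixed point at which $\nabla^2F$ is nonsingular with Morse index $2m$.
\begin{enumerate}
\item The region graph comes from the cluster variation method with clusters of at most three spins. It is diamond-free and has three layers, and the spectral radius of $\cM$ is less than $\rho$. Hence the fixed point is locally stable without damping and with every damping.
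\item The region graph comes from the cluster variation method, is graded and has three layers. The fixed point is locally stable with damping $\epsilon$.
\item $F$ is the Bethe free energy, and the algorithm is LBP with a sequential update: the vertices are visited in a fixed order, and a visit to $i$ updates all messages into $i$. The linearization of one sweep has spectral radius less than $\rho$.
\end{enumerate}
\end{thm}

By Remark~\ref{rem:fresh}, the first case disproves (S) for both forms of the parent-to-child rule. Three layers is the least possible, by Corollary~\ref{cor:stable}.

\subsection{Idea of the construction}
The proof of Theorem~\ref{thm:index} used a path of \emph{symmetric} matrices. Symmetry is lost if a signal needs different times to cross an edge in its two directions. Among nonsymmetric matrices one can pass from the identity to a negative definite matrix without meeting a singular one. Indeed,
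\begin{equation}\label{eq:W}
 W(t)=\begin{bmatrix}1&t\\0&1\end{bmatrix}\begin{bmatrix}1&0\\-2t&1\end{bmatrix}\begin{bmatrix}1&3t\\0&1\end{bmatrix}
 =\begin{bmatrix}1-2t^2&4t-6t^3\\-2t&1-6t^2\end{bmatrix}
\end{equation}
has determinant $1$ for all $t\in\mathbb C$, and $W(1)=-\left[\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right]$ is negative definite. We build models in which $W$ governs the eigenvalue equation, while $W(1)$ governs the Hessian.

\subsection{Two lemmas}
Let $G=(V,E)$ be a simple graph with minimum degree at least two, and let $N_j$ be the set of neighbors of $j$. We consider the Ising model $\prod_{ij\in E}(1+\beta_{ij}x_ix_j)$ with $|\beta_{ij}|<1$. Put
\[
 \cH=I+\sum_{ij\in E}\Bigl(\begin{bmatrix}1&\beta_{ij}\\ \beta_{ij}&1\end{bmatrix}^{-1}-I_2\Bigr),
\]
where the term for $ij$ occupies the rows and columns $i,j$. Given a function $f_{ji}(w)$ for each directed edge $j\to i$, we also consider the linear system
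\begin{equation}\label{eq:sys}
 H_{ji}=\beta_{ij}\,f_{ji}(w)\sum_{l\in N_j\smallsetminus i}H_{lj}.
\end{equation}

The first lemma shows that the choice of clusters controls the functions $f_{ji}$. Assign a number $k_{ji}\in\{0,1,2\}$ to every directed edge $j\to i$. For that directed edge, introduce $k_{ji}$ pairs $(y,y')$ of new spins, which have no interactions. We take the following maximal clusters:
\begin{itemize}
\item for each edge $ij$, the cluster $p_{ij}$ consisting of $i$, $j$ and the spins $y$ introduced for $j\to i$ or $i\to j$;
\item for each pair $(y,y')$ introduced for $j\to i$, the cluster $\{i,y,y'\}$.
\end{itemize}
Their intersections are the singletons $\{i\}$ and the sets $\{i,y\}$, which we call \emph{relays}. A relay $\{i,y\}$ has the two parents $p_{ij}$ and $\{i,y,y'\}$, and the single child $\{i\}$. The only other arrows are $p_{ij}\to\{i\}$, present when $k_{ji}=0$.

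\begin{lem}\label{lem:relay}
For this region graph, $\mu=0$ is a fixed point with the following properties.
\begin{enumerate}
\item $\nabla^2F$ is congruent to $\cH\oplus I$.
\item Let $z\ne0$ be an eigenvalue of $\cM$. If some $k_{ji}$ equals $2$, assume also that $z^4\ne1$. Then Eq.~\eqref{eq:sys} has a nonzero solution at $w=1/z$, where
\[
 f_{ji}(w)=w,\quad w^2,\quad \frac{2w^2}{1+w^2}\qquad\text{for } k_{ji}=0,\ 1,\ 2\text{ respectively.}
\]
\end{enumerate}
\end{lem}
\begin{proof}
At $\mu=0$ the belief of $p_{ij}$ is proportional to $1+\beta_{ij}x_ix_j$, and all other beliefs are uniform. These beliefs are consistent, so $\mu=0$ is a fixed point.

1. Call a monomial \emph{shared} if it belongs to a relay or a singleton. Every other monomial belongs to exactly one region, a maximal cluster with counting number $1$. So the block of $\nabla^2F=\sum_rc_r\Var_r^{-1}$ on the unshared monomials is positive definite. Taking its Schur complement replaces each $\Var_r^{-1}$ by the inverse covariance matrix of the shared monomials of $r$. These monomials are orthonormal, except that $x_i$ and $x_j$ have covariance $\beta_{ij}$ in $p_{ij}$. By Eq.~\eqref{eq:count}, the Schur complement is the direct sum of $\cH$ and an identity matrix.

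2. Regard messages as functions modulo constants. For $e=(p\to s)$, the weight in Eq.~\eqref{eq:u} acts as the conditional expectation $\mathrm E_{b_p}[\,\cdot\mid x_s]$ if $e'$ enters only $p$. It acts as $-1$ if $e'$ enters only $s$, and as $0$ if $e'$ enters both.

Let $\cM\mu=z\mu$ with $\mu\neq0$. The row of $\cM$ for an arrow $\{i,y,y'\}\to\{i,y\}$ is zero, so $\mu$ vanishes on these arrows. Let $H_{ji}x_i$ be the sum of the components of $\mu$ on the arrows into $\{i\}$ from regions contained in $p_{ij}$. Put $X_{ji}=\sum_{l\in N_j\smallsetminus i}H_{lj}$.

If $k_{ji}=0$, the row of $p_{ij}\to\{i\}$ gives $zH_{ji}=\beta_{ij}X_{ji}$. Otherwise, let $s_n$ $(1\le n\le k_{ji})$ be the relays of $j\to i$, and write $\mu_{s_n\to\{i\}}=\xi_nx_i$. The rows of $p_{ij}\to s_n$ and $s_n\to\{i\}$ give
\[
 z\,\mu_{p_{ij}\to s_n}=\Bigl(\beta_{ij}X_{ji}-\sum_{n'\ne n}\xi_{n'}\Bigr)x_i,\qquad
 z\,\xi_nx_i=\mathrm E_{b_{s_n}}[\mu_{p_{ij}\to s_n}\mid x_i].
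\]
For $k_{ji}=1$ we obtain $z^2H_{ji}=\beta_{ij}X_{ji}$. For $k_{ji}=2$ we obtain
\[
 (z^2+1)H_{ji}=2\beta_{ij}X_{ji},\qquad (z^2-1)(\xi_1-\xi_2)=0 .
\]
Hence Eq.~\eqref{eq:sys} holds. If all $H_{ji}$ were zero, these equations would force $\mu=0$.
\end{proof}

The second lemma reduces Eq.~\eqref{eq:sys} to a $2\times2$ matrix. Take two vertices $1$ and $2$, called \emph{hubs}, and a compact set $K\subset\mathbb C$ containing $1$. A \emph{path type} is either a path of length at least two joining the hubs, or a closed path of length at least three at one hub. It carries a nonzero real \emph{weight} $\omega$. Each of its directed edges carries a continuous function $f_{ji}$ on $K$ with $f_{ji}(1)=1$.

Given a finite list of types, let $G_N$ consist of the hubs and $N$ internally disjoint copies of each type. For large $N$, choose $\beta_{ij}\in(-1,1)$ whose product along each copy is $\omega/N$. For an oriented type $\pi$, let $f_\pi$ be the product of the functions along it. Define
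\[
 U(w)_{h'h}=\delta_{h'h}-\sum_{\pi:\,h\to h'}\omega_\pi f_\pi(w)\qquad(h,h'\in\{1,2\}),
\]
where both orientations of a closed type are counted.

\begin{lem}\label{lem:hub}
Suppose that $\det U(w)\ne0$ on $K$ and that $U(1)$ is negative definite. Then for all large $N$, Eq.~\eqref{eq:sys} on $G_N$ has only the zero solution for every $w\in K$, and $\cH$ is nonsingular with exactly two negative eigenvalues.
\end{lem}
\begin{proof}
Consider a solution, and let $X_h$ be the sum of the $H_{ji}$ over the edges directed into the hub $h$. For an oriented copy $\pi$ from $h$ to $h'$, let $\bar\pi$ be its reverse and let $y_\pi$ be the value of $H$ on its last edge. Put $u_\pi=\omega_\pi f_\pi(w)/N$. Following Eq.~\eqref{eq:sys} along the path gives
\[
 y_\pi=u_\pi(X_h-y_{\bar\pi}),\qquad y_{\bar\pi}=u_{\bar\pi}(X_{h'}-y_\pi).
\]
For large $N$ we have $|u_\pi|<1$ on $K$, so
\[
 y_\pi=\frac{u_\pi X_h-u_\pi u_{\bar\pi}X_{h'}}{1-u_\pi u_{\bar\pi}} .
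\]
Summing over the copies that end at each hub, as in the weighted Ihara--Bass formula \cite[Corollary 3.2]{W}, we obtain $U_N(w)X=0$ with
\[
 U_N(w)_{h'h}=\delta_{h'h}\Bigl(1+\sum_{\pi\text{ ends at }h}\frac{Nu_\pi u_{\bar\pi}}{1-u_\pi u_{\bar\pi}}\Bigr)-\sum_{\pi:\,h\to h'}\frac{Nu_\pi}{1-u_\pi u_{\bar\pi}} .
\]
Here the sums run over oriented types. Since $U_N=U+O(1/N)$ uniformly on $K$, the matrix $U_N(w)$ is invertible on $K$ for large $N$. Then $X=0$, so every $y_\pi$ is zero, and Eq.~\eqref{eq:sys} gives $H=0$ along every path.

For the second assertion, consider one copy and treat its two ends as distinct. Add its edge terms in $\cH$ to the identity on its vertices. The result is the inverse covariance matrix of a Gaussian Markov chain with unit variances and successive correlations $\beta_{ij}$. Its interior block is therefore positive definite. The Schur complement of that block is the inverse covariance matrix of the two ends, whose correlation is $\sigma=\omega/N$.

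Thus eliminating the interior of the copy leaves the contribution
\[
 \begin{bmatrix}1&\sigma\\ \sigma&1\end{bmatrix}^{-1}-I_2=\frac1{1-\sigma^2}\begin{bmatrix}\sigma^2&-\sigma\\-\sigma&\sigma^2\end{bmatrix}
\]
on its ends, which are then identified if the path is closed. Summing over the copies shows that $\cH$ is congruent to $U_N(1)\oplus I$. For large $N$, the matrix $U_N(1)$ is negative definite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:saddle}}
It suffices to treat $m=1$, since we can take $m$ disjoint copies.

\medskip\noindent\textbf{Cases 1 and 2.}
We use only two of the three functions in Lemma~\ref{lem:relay}, and call them $v$ and $\tilde v$:
\[
\begin{array}{llll}
 \text{Case 1:}& k_{ji}\in\{0,1\},& v=w,& \tilde v=w^2,\\[2pt]
 \text{Case 2:}& k_{ji}\in\{1,2\},& v=w^2,& \tilde v=2v/(1+v).
\end{array}
\]
In both cases $v(1-v)=q(v)(\tilde v-v)$ for a polynomial $q$, namely $q=-1$ in Case 1 and $q=1+v$ in Case 2. Put $t=v^3$, and define real numbers $a_n$ by the polynomial identity
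\[
 \sum_{n\ge2}a_nv^n=-6v^2(1+v+\dots+v^5)\,q(v).
\]
Then $\sum_na_nv^n(\tilde v-v)=-6t(1-t^2)$. We take the following path types:
\begin{itemize}
\item a closed path of length $6$ and weight $1$ at hub $1$;
\item a closed path of length $6$ and weight $3$ at hub $2$;
\item a path of length $3$ and weight $2$ between the hubs;
\item for each $n$ with $a_n\ne0$, two paths of length $n+1$ between the hubs, one of weight $a_n$ and one of weight $-a_n$.
\end{itemize}
On the first path of each pair in the last item, one edge directed toward hub $1$ carries $\tilde v$. Every other directed edge carries $v$.

The paths of each pair cancel in the direction from $1$ to $2$. In the direction from $2$ to $1$ they contribute $a_nv^n(\tilde v-v)$. Therefore
\[
 U(w)=I-\begin{bmatrix}2t^2&2t-6t(1-t^2)\\2t&6t^2\end{bmatrix}=W(t).
\]
By Eq.~\eqref{eq:W}, Lemma~\ref{lem:hub} applies to any compact $K\ni1$ that avoids the poles of $\tilde v$. Together with Lemma~\ref{lem:relay}, it shows that $\nabla^2F$ is nonsingular with index $2$ for large $N$.

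In Case 1, each edge of $G_N$ has at most one relay. So the clusters have at most three spins, and the region graph is diamond-free with three layers. Take $K=\{w:|w|\le1/\rho\}$. The two lemmas show that $\cM$ has no eigenvalue with $|z|\ge\rho$.

In Case 2, the region graph is graded by giving height $0$ to the singletons, $1$ to the relays and $2$ to the maximal clusters. Take
\[
 K=\{0\}\cup\{1/z:\ |\epsilon+(1-\epsilon)z|\ge1\}.
\]
This is a compact subset of the closed unit disc. It contains $1$, and it does not contain $-1$ or $\pm\sqrt{-1}$. Suppose that $\hat\cM$ has an eigenvalue $z$ with $|\epsilon+(1-\epsilon)z|\ge1$. Then $z\ne1$ by Theorem~\ref{thm:KZ}, because the Hessian is nonsingular. Hence $z^4\ne1$, and Lemma~\ref{lem:relay} gives a nonzero solution of Eq.~\eqref{eq:sys} at $1/z\in K$. This contradicts Lemma~\ref{lem:hub}. So the damped linearization has spectral radius less than $1$.

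\medskip\noindent\textbf{Case 3.}
Take all $k_{ji}=0$. Then $F$ is the Bethe free energy, and its Hessian is described by Lemma~\ref{lem:relay}. The linearized LBP rule is $H_{ji}\leftarrow\beta_{ij}\sum_{l\in N_j\smallsetminus i}H_{lj}$. In a sweep, the right side uses new values exactly when $j$ is visited before $i$. An eigenvector of the sweep with eigenvalue $1/w$ therefore satisfies Eq.~\eqref{eq:sys}, with $f_{ji}=1$ if $j$ is visited before $i$ and $f_{ji}=w$ otherwise.

Visit the hubs first, and use the following four types.
\begin{itemize}
\item Closed paths of length $4$, with weight $1$ at hub $1$ and weight $3$ at hub $2$. The middle interior vertex is visited after the other two, so $f_\pi=w^2$ in both directions.
\item A path of length $2$ and weight $-4$ between the hubs. Here $f_\pi=w$ in both directions.
\item A path of length $4$ and weight $6$ between the hubs, whose interior vertices are visited in order starting from hub $1$. Here $f_\pi=w$ from $1$ to $2$, and $f_\pi=w^3$ from $2$ to $1$.
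\end{itemize}
These types give $U(w)=W(w)$. Lemma~\ref{lem:hub} with $K=\{w:|w|\le1/\rho\}$ completes the proof. \qed

\medskip
In all three cases the Hessian is nonsingular and the linearization is strictly stable. By the implicit function theorem, the stable saddle point persists under every small change of the model. In particular, external fields may be added, and the new spins may interact within their clusters.

\begin{rem}\label{rem:HAK}
Statement (S) depends on the algorithm, and not only on the free energy. On any graded region graph, choose numbers $q_r>0$ and put $Q=\operatorname{diag}(q_r)$. Replace $\cZ$ by $(Q-\cA)^{-1}$ and $c_r$ by $q_r-d_r$. The beliefs are now $\theta=\bar\theta+\cZ\partial\mu$, and $\cM$ is defined by Eq.~\eqref{eq:factor}. Eq.~\eqref{eq:hess} remains true. The proof of Theorem~\ref{thm:index}, part 2, applies with $(z-1)\sum_rq_r\|\xi_r\|_r^2$ as the first term of $S(z)$. So nondegenerate stable fixed points are local minima.

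If each maximal cluster is joined directly to all its subregions, this is the parallel form of the algorithm of Heskes, Albers and Kappen \cite{HAK}. It represents a given Kikuchi free energy whenever $c_r+d_r>0$ for all $r$.
\end{rem}

\section{Discussion}
The determinant identity behind the Bethe-zeta formula holds for every region graph. Its usual consequence, that stability implies minimality, does not. The determinant detects only the parity of the Morse index, and the stronger conclusion uses a symmetry between the two directions of propagation. Relays of unequal depth, diamonds and sequential schedules can each break this symmetry. The situation resembles gyroscopic stabilization in mechanics, where nonsymmetric velocity terms can stabilize an equilibrium only if its degree of instability is even.

Theorem~\ref{thm:KZ} still justifies the common practice of following a fixed point from high temperature. For the cluster variation method with spins, Eq.~\eqref{eq:count} shows that the Hessian is the identity at the uniform pseudomarginals. Along a continuous branch starting there, it remains positive definite as long as $1$ is not an eigenvalue of $\hat\cM$. The saddle points of Theorem~\ref{thm:saddle} cannot be reached along such a branch.

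Two questions are not settled here. Our examples have vertices of large degree, and they do not decide (S) for a prescribed lattice approximation. For plaquettes on the square lattice, for instance, we have proved that the index is even but not that it is zero. Also, for the variant in Remark~\ref{rem:fresh} we have not determined the sign of the modified factor $\tau$ when $g>0$ and diamonds are present, so the parity statement is not claimed in that case.

\end{document}
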